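\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rat}{\overline{\mathrm{Rat}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\begin{document}
\title[Factorial del Pezzo threefolds]{Rational curves on factorial del Pezzo threefolds via stars of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Okamura's theorem that Geometric Manin's Conjecture holds for terminal factorial del Pezzo threefolds of Picard rank one and degree at least three. Every family of rational curves is degenerated to a union of lines through one general point. The proof needs no classification of $a$-covers or of subvarieties with higher $a$-invariants, and no analysis of the singular points.
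\end{abstract}
\maketitle

\section{Introduction}
The ground field is algebraically closed of characteristic $0$. A basic problem about a Fano variety $X$ is to count the irreducible components of the space $\Hom(\PP^1,X,\beta)$ of rational curves of class $\beta$. Some components, called accumulating, come from other varieties mapping to $X$. The rest are called Manin components. Geometric Manin's Conjecture, due to Lehmann and Tanimoto \cite{LT}, predicts that the number of Manin components is a constant $c$ for all $\beta$ in a translate $\alpha+\mathrm{Nef}_1(X)$ of the nef cone. The definitions are recalled in Section 6.1.

Rational curves on smooth del Pezzo threefolds were studied in \cite{Cas}, \cite{CS} and \cite{LT}, and on arbitrary smooth Fano threefolds in \cite{BLRT}. Okamura \cite{Oka} treated Gorenstein terminal Fano threefolds.

\subsection*{Main results}
We give a new proof of the theorem in which \cite{Oka} culminates.

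\begin{thm}[{\cite[Theorem 1.4]{Oka}}]\label{main}
Let $X$ be a terminal factorial projective threefold with $\Pic(X)=\mathbb{Z}H$, where $H$ is ample, $-K_X=2H$ and $H^3\ge3$. For every $d\ge2$, the space $\Hom(\PP^1,X,d)$ of curves of $H$-degree $d$ has exactly two irreducible components. One parametrizes $d$-fold covers of lines and is accumulating. The other generically parametrizes free birational maps and is a Manin component.

Thus Geometric Manin's Conjecture holds for $X$, with $c=1$ and with $\alpha$ the class of a conic.
\end{thm}

In \cite{Oka} this is deduced from three other theorems: a classification of subvarieties with higher $a$-invariants, a partial classification of $a$-covers, and Movable Bend-and-Break. The second uses the Minimal Model Program and, through \cite{BLRT}, the classification of divisorial contractions of terminal threefolds. The deduction also uses results of Marquand and Viktorova on singular cubics, Prokhorov's theorem that $X$ is smooth when $H^3\ge5$, and the smooth case from \cite{LT}.

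Our proof uses none of these, and we do not reprove those three theorems for general Fano threefolds. Besides standard algebraic geometry, we need only the description of $X$ as a cubic, an intersection of two quadrics, or a linear section of $\mathrm{Gr}(2,5)$. Smooth and singular threefolds are handled together.

The main device is a \emph{star}: a stable map made of $d$ lines through a general point $x$, attached to a contracted curve. A dimension count shows that every component contains a star. Since the lines of a star are unordered, its component depends only on how often each line through $x$ occurs. Factoriality allows us to replace any two distinct lines by any other two distinct lines. It follows that, apart from covers of lines, the curves of degree $d$ through $x$ form an irreducible family. This one statement gives both the number of components and the Manin property.

Several ingredients come from earlier work. Degeneration to trees of free lines goes back to \cite{HRS}, and stable maps shaped like stars are used for homogeneous spaces in \cite{KiP}. The estimate in Section 3 is the argument of \cite[Proposition 2.5]{CS}; we observe that it is unaffected by the singularities of $X$. Projection from a line is classical, and Proposition \ref{nolift} adapts an idea from Koll\'ar's work on the Lefschetz property \cite{Kol15}. In dimension at least four the lines through a general point form an irreducible family, and induction on the fibers of the evaluation map is a familiar method (\cite{CS}; see also the recent papers \cite{Kit}, \cite{Kri}). On a threefold these lines form a finite set, and stars are our substitute for their irreducibility.

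\subsection*{Outline}
Section 2 recalls standard facts. Section 3 bounds the dimension of the space of stable maps through a point. Section 4 treats lines and conics, and Section 5 treats all higher degrees. Section 6 determines the Manin components.

\section{Preliminaries}
From now on $X$ is as in Theorem \ref{main}, and $\delta=H^3$. The divisor $H$ is very ample and embeds $X$ in $\PP^{\delta+1}$ \cite[\S2.1]{KuP}. Degrees, lines and conics refer to this embedding. The singular locus of $X$ is finite, so a general hyperplane section is a smooth del Pezzo surface contained in the smooth locus $X^{\mathrm{sm}}$.

\subsection{Free rational curves}
Let $\Rat(X,d)$ be the union of the components of $\overline{M}_{0,0}(X,d)$ whose general member has irreducible domain. Its components correspond bijectively to those of $\Hom(\PP^1,X,d)$. For $y\in X$, write
\[P_d(y)\subset\overline{M}_{0,1}(X,d)\]
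for the fiber of the evaluation map over $y$. For $M\subset\overline{M}_{0,0}(X,d)$, let $M'$ be its preimage in $\overline{M}_{0,1}(X,d)$, and put $M'_y=M'\cap P_d(y)$.

We call a stable map $g\colon C\to X$ \emph{reducible} if $C$ is reducible. We call it \emph{free} if $g(C)\subset X^{\mathrm{sm}}$ and $g^*T_X$ is globally generated on each component of $C$. In the latter case $H^1(C,g^*T_X(-p))=0$ for every smooth point $p\in C$. We use the following facts; see \cite[II.3, II.7]{Kol96} and \cite{FP}.
\begin{enumerate}[(F1)]
\item A free stable map of degree $d$ lies on a unique component of $\overline{M}_{0,0}(X,d)$, of dimension $2d$. A free member of $P_d(y)$ lies on a unique component of $P_d(y)$, of dimension $2d-2$, and the evaluation map of the moduli stack is smooth there. The general members of these components are free and have irreducible domain.
\item A general deformation of a free curve $\PP^1\to X$ avoids a given subset of codimension two and meets a given reduced divisor transversally.
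\item For fixed $d$, all rational curves of degree $d$ in $X^{\mathrm{sm}}$ through a general point are free.
\item If an irreducible closed family of stable maps contains a reducible map, then its reducible members have codimension at most one. Indeed, the boundary of $\overline{M}_{0,r}(\PP^{\delta+1},d)$ is a $\mathbb{Q}$-Cartier divisor.
\end{enumerate}

\begin{lem}[Mori's Bend-and-Break]\label{BB}
Let $P\subset P_d(y)$ be irreducible and closed, and let $V\subset X$ be the union of its curves. If $\dim P\ge\dim V$, then $P$ contains a reducible map.
\end{lem}
\begin{proof}
Suppose not. The universal curve over $P$ has dimension greater than $\dim V$. Its fiber over a point $z\in V\setminus\{y\}$ therefore contains a complete curve of two-pointed maps $(\PP^1,0,\infty)\to(\PP^{\delta+1},y,z)$. Such a map can be written as $\sum a_is^it^{d-i}$, where $a_0$ and $a_d$ are fixed vectors representing $y$ and $z$, and this expression is unique up to a finite group. So the space of these maps is quasi-affine and contains no complete curve.
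\end{proof}

\subsection{Del Pezzo threefolds}
Since $\mathrm{Cl}(X)=\mathbb{Z}H$, every surface in $X$ has degree divisible by $\delta$. In particular, \emph{$X$ contains no plane}. Moreover, \emph{$X$ is not a cone}. Otherwise $\mathrm{Cl}(X)\cong\Pic(S)$ for a general hyperplane section $S$, whereas the Picard group of a del Pezzo surface is never generated by $-K_S$.

By \cite[Theorem 1.2]{KuP}, a terminal del Pezzo threefold of degree $\delta\ge3$ which is not a cone and has class group of rank one is one of the following: a cubic ($\delta=3$), a complete intersection of two quadrics ($\delta=4$), a section of $\mathrm{Gr}(2,5)$ by three hyperplanes ($\delta=5$), or $(\PP^3,\mathcal{O}(2))$. The last is excluded because $H$ generates $\Pic(X)$. Thus $X$ is cut out by quadrics if $\delta\ge4$. In all cases $X$ is a local complete intersection, so by \cite[II.1.3]{Kol96}
\begin{equation}\label{lower}
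\dim M\ge 2d\qquad\text{for every component $M$ of $\Rat(X,d)$.}
\end{equation}

\begin{lem}\label{lines}
\leavevmode
\begin{enumerate}[(1)]
\item The number $n$ of lines through a general point is $6,4,3$ for $\delta=3,4,5$ respectively, and these lines are free.
\item An irreducible closed two-dimensional family of lines is a component of the Fano scheme of $X$, and its general member is free.
\item We have $\dim P_1(y)\le1$ for all $y\in X$, and the set $\Sigma$ where equality holds is finite.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $X$ is not a cone, the lines through a general point $x$ miss the singular points. By (F3) they are free, so their normal bundles are trivial. Hence the scheme of lines through $x$ is finite and reduced. In the plane $\PP(T_xX)$, it is the intersection of a conic with a cubic, the intersection of two conics, or the intersection with the Segre threefold $\PP^1\times\PP^2\subset\PP(T_x\mathrm{Gr}(2,5))$, which has degree three. B\'ezout's theorem gives $n$.

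(2) The only surface carrying a two-dimensional family of lines is a plane. So the family covers $X$, and (1) and (F1) apply.

(3) The inequality says that $X$ is not a cone. If the closed set $\Sigma$ contained a curve, a two-dimensional family of lines would meet that curve. This contradicts (2) and (F2).
\end{proof}

\section{Fibers of the evaluation map}
Put $\epsilon(y)=1$ for $y\in\Sigma$, and $\epsilon(y)=0$ otherwise.

\begin{prop}[{cf.\ \cite[Proposition 2.5]{CS}}]\label{dim}
For all $d\ge1$ and $y\in X$,
\[\dim P_d(y)\le 2d-2+\epsilon(y).\]
The reducible maps in $P_d(y)$ form a locus of dimension at most $2d-3+\epsilon(y)$.
\end{prop}
\begin{proof}
The case $d=1$ is Lemma \ref{lines}(3). Let $d\ge2$, write $\epsilon=\epsilon(y)$, and argue by induction. Consider a reducible map, and let $C_0$ be the component carrying the marked point.

Suppose $C_0$ is contracted. The map then consists of $r\ge2$ members of spaces $P_{d_i}(y)$, with $\sum d_i=d$, attached to $C_0$. The number of parameters is at most
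\[(r-2)+\sum_{i=1}^r(2d_i-2+\epsilon)=2d-2-r(1-\epsilon)\le 2d-3+\epsilon.\]

Suppose $C_0$ is not contracted, and cut the domain at a node $z\in C_0$. The map is determined by some $g\in P_{d_1}(y)$, the point $z$, and a member of $P_{d_2}(g(z))$, where $d_1+d_2=d$. Only finitely many points of $C_0$ map to $\Sigma$. So for fixed $g$, the last two data depend on at most $2d_2-1$ parameters. The total is again at most $2d-3+\epsilon$.

This proves the second assertion. By Lemma \ref{BB} and (F4), the first follows for every component of $P_d(y)$ of dimension at least three. For the other components it holds because $2\le2d-2$.
\end{proof}

\begin{cor}\label{dominant}
Every component $M$ of $\Rat(X,d)$ has dimension $2d$, and the irreducible variety $M'$ dominates $X$. For general $x$, the components of the fibers $M'_x$, as $M$ varies, are exactly the $(2d-2)$-dimensional components of $P_d(x)$.
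\end{cor}
\begin{proof}
By Proposition \ref{dim}, the space $\overline{M}_{0,1}(X,d)$ has dimension at most $2d+1$, and its part over a proper closed subset of $X$ has dimension at most $2d$. Together with \eqref{lower}, this gives the first sentence and shows that $M'_x$ has pure dimension $2d-2$. Conversely, by Proposition \ref{dim} the general member of a $(2d-2)$-dimensional component of $P_d(x)$ has irreducible domain, so the component lies in some $M'$.
\end{proof}

\section{Lines and conics}
Fix a general point $x\in X$, and let $\ell_1,\dots,\ell_n$ be the lines through it.

\subsection{Lines}
Let $\ell$ be a free line. An \emph{incidence curve} of $\ell$ is an irreducible closed curve in the Fano scheme all of whose lines meet $\ell$. By the smoothness of the evaluation map in (F1), every free line $m\neq\ell$ meeting $\ell$ lies on an incidence curve of $\ell$.

\begin{lem}\label{projection}
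Let $\ell$ be a free line and $T$ an incidence curve of $\ell$.
\begin{enumerate}[(1)]
\item If $\delta\ge4$, then $T$ is the only incidence curve of $\ell$.
\item If $\delta=3$ and a plane cuts $X$ in $\ell+m+m'$ with $m\in T\setminus\{\ell\}$, then $m'\in T$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tilde X$ be the blow-up of $X$ along $\ell$, with exceptional divisor $E$. It is factorial, and $\Pic(\tilde X)=\mathbb{Z}H\oplus\mathbb{Z}E$. The class $L=H-E$ defines the projection $\pi\colon\tilde X\to\PP^{\delta-1}$ from $\ell$. From $H^2E=E^3=0$ and $HE^2=-1$ we get
\[L^3=\delta-3,\qquad L^2E=2.\]
So the divisor classes $D$ with $L^2D=0$ form a group of rank one.

The lines of $T$ are contracted by $\pi$ and sweep out a prime divisor $D_T\subset\tilde X$. Its image is a curve, since $X$ contains no plane, and $L^2D_T=0$. By generic smoothness, only one contracted curve in $D_T$ passes through a general point of $D_T$. Thus $D_T$ determines $T$.

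(1) If $T'$ is another incidence curve, then $aD_T\sim bD_{T'}$ for some $a,b>0$, and these two divisors span a pencil. Since $L^3>0$, the morphism $\pi$ is generically finite. A member $D$ of the pencil through a general point of $\tilde X$ therefore has $L^2D>0$, a contradiction.

(2) Now $L^3=0$, so the class of $D_T$ is a multiple of $L$. Hence $D_T$ contains every irreducible contracted curve that it meets. The fibers of $\pi$ are the conics residual to $\ell$, which are connected. So $D_T$ is a union of fibers. As $m$ varies in $T$, the residual line $m'$ therefore traces an incidence curve with the same divisor $D_T$, and this curve must be $T$. Since $m\mapsto m'$ is a morphism on $T\setminus\{\ell\}$, the conclusion holds for every such $m$.
\end{proof}

\begin{cor}\label{Fano}
The Fano scheme of $X$ has exactly one two-dimensional component $F$. It contains $\ell_1,\dots,\ell_n$.
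\end{cor}
\begin{proof}
Each $\ell_i$ lies on a unique component $F_i$, of dimension two. By Lemma \ref{lines}(2), every two-dimensional component covers $X$ and so is some $F_i$. Let $i\neq j$. If $\delta\ge4$, choose a third index $k$. Both $\ell_i$ and $\ell_j$ lie on the unique incidence curve of $\ell_k$, so $F_i=F_j$.

If $\delta=3$, the plane spanned by $\ell_i$ and $\ell_j$ cuts $X$ in $\ell_i+\ell_j+m$. Lemma \ref{projection}(2) gives $m\in F_j$ when applied to $\ell_i$, and $m\in F_i$ when applied to $\ell_j$. It remains to see that $m$ is a smooth point of the Fano scheme. A singular point of $X$ on $m$ would be a singular point of the plane section, so it would lie on one of the free lines $\ell_i,\ell_j$. Hence $m\subset X^{\mathrm{sm}}$. The rank two bundle $N_{m/X}\subset\mathcal{O}(1)^{\oplus3}$ has degree zero, so its summands have degree at least $-1$. Thus $H^1(N_{m/X})=0$, as required.
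\end{proof}

\subsection{Stars}
\begin{dfn}
Let $I$ be a multiset of $d$ elements of $\{1,\dots,n\}$. For $d\ge2$, a \emph{star of type $I$} is a member of $P_d(x)$ built from a stable $(d+1)$-pointed curve of genus zero, contracted to $x$. One of its points is kept as the marked point, and copies of the lines $\ell_i$, $i\in I$, are attached at the others. The star of type $\{i\}$ is the pointed line $(\ell_i,x)$. We call $I$ \emph{pure} if all its elements are equal, and \emph{mixed} otherwise.
\end{dfn}

Stars are free. Those of a given type form an irreducible family, because $\overline{M}_{0,d+1}$ is irreducible. By (F1) they lie on a single component $P_I$ of $P_d(x)$, of dimension $2d-2$. Moreover, every irreducible subset of $P_d(x)$ containing a star of type $I$ lies in $P_I$.

The members of $P_d(x)$ with image $\ell_i$ form an irreducible family of dimension $2d-2$. This family is therefore $P_{\{i,\dots,i\}}$. All its members are free, so it meets no other component of $P_d(x)$.

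\subsection{Conics}
\begin{prop}\label{conics}
The components $P_{\{i,j\}}$ with $i\neq j$ all coincide. Every two-dimensional component of $P_2(x)$ is of the form $P_I$.
\end{prop}
\begin{proof}
Let $P$ be a two-dimensional component other than the $P_{\{i,i\}}$. Each $P_{\{i,j\}}$ with $i\ne j$ is such a component, so it suffices to show that $P$ is unique. No member of $P$ has a line as its image. By Proposition \ref{dim}, the general member of $P$ is then a smooth conic $C$.

Suppose $\delta=3$. The plane of $C$ cuts $X$ in $C+m$ for a line $m$. If $x\in m$, this plane contains some $\ell_i$ and lies in the tangent hyperplane at $x$. Such planes form finitely many pencils, so $x\notin m$ for general $C$. Then $m$ determines $C$, as its residual conic in the plane spanned by $x$ and $m$. So $m$ varies in a two-dimensional family, which is dense in $F$ by Corollary \ref{Fano}. This determines $P$.

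Suppose $\delta\ge4$. We first show that $P$ contains a reducible map. If its curves do not cover $X$, this follows from Lemma \ref{BB}. Otherwise one of them passes through a point of $\ell_1\setminus\{x\}$. If it were a smooth conic, its plane would also contain $\ell_1$. That plane would lie in every quadric containing $X$, hence in $X$, which is impossible. So this member is reducible.

Let $B_i\subset P_2(x)$ be the closure of the family of maps $\ell_i\cup m$, marked at $x\in\ell_i$, where $m$ is general in the unique incidence curve of $\ell_i$. It is irreducible. Letting $m$ tend to $\ell_j$ shows that it contains the star of type $\{i,j\}$ for each $j\ne i$. Hence $P_{\{i,j\}}=P_{\{i,k\}}$ whenever $j,k\neq i$, and so all the mixed $P_{\{i,j\}}$ coincide.

By (F4), $P$ contains a curve of reducible maps. There are only finitely many stars of degree two, so the general member of this curve has the form $\ell_i\cup m$, marked on $\ell_i$, with $m\ne\ell_i$. The curve is therefore $B_i$, and $P=P_{\{i,j\}}$.
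\end{proof}

\section{Bend-and-Break to stars}
In this section the generality required of $x$ may depend on $d$. Attaching two pointed maps to a contracted three-pointed $\PP^1$ defines a morphism
\[\gamma\colon P_{d_1}(x)\times P_{d_2}(x)\longrightarrow P_{d_1+d_2}(x).\]
It sends stars of types $I$ and $J$ to a star of type $I+J$, the union counted with multiplicities. Since $P_I\times P_J$ is irreducible,
\begin{equation}\label{glue}
\gamma(P_I\times P_J)\subset P_{I+J}.
\end{equation}

\begin{prop}\label{break}
Every $(2d-2)$-dimensional component of $P_d(x)$ is of the form $P_I$.
\end{prop}
\begin{proof}
This is clear for $d=1$, and is Proposition \ref{conics} for $d=2$. Let $d\ge3$ and argue by induction. By Corollary \ref{dominant}, we must show that for each component $M$ of $\Rat(X,d)$, every component of $M'_x$ contains a star.

Since $\dim M'_x\ge4$, Lemma \ref{BB} gives a reducible map in $M$. By (F4), for some $d_1+d_2=d$ with $d_1,d_2\geq1$ there is an irreducible closed subset
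\[\Delta\subset\overline{M}_{0,1}(X,d_1)\times_X\overline{M}_{0,1}(X,d_2),\qquad\dim\Delta\ge2d-1,\]
whose pairs glue to members of $M$. By Proposition \ref{dim}, the fibers of $\Delta\to X$ have dimension at most $2d-4$ outside the finite set $\Sigma$, and at most $2d-2$ over $\Sigma$. So $\Delta$ dominates $X$, and its fiber over $x$ has dimension exactly $2d-4$. This fiber contains a component of $P_{d_1}(x)\times P_{d_2}(x)$ of maximal dimension, which by induction is some $P_I\times P_J$. Thus $M'_x$ contains $\gamma(P_I\times P_J)$, and in particular a star.

To reach every component of $M'_x$, let $M^\nu$ be the normalization of $M'$ and take the Stein factorization $M^\nu\to W\to X$. The components of $M'_x$ are the images of the fibers of $M^\nu\to W$ over the points above $x$. The stars, with varying center, form a constructible subset of $M^\nu$. We have shown that it dominates $X$. As $W$ is irreducible and finite over $X$, it also dominates $W$, so it meets each of these fibers.
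\end{proof}

\begin{prop}\label{exchange}
For fixed $d\ge2$, the components $P_I$ with $I$ mixed all coincide.
\end{prop}
\begin{proof}
By Proposition \ref{conics} and \eqref{glue}, the component $P_I$ is unchanged when two distinct elements of $I$ are replaced by any two distinct indices. We reduce every mixed $I$ to $\{1,\dots,1,2\}$.

Suppose at least two elements of $I$ differ from $1$. If all such elements equal $j$, then $1\in I$, and we first replace $\{1,j\}$ by $\{1,k\}$ with $k\neq1,j$. This is possible because $n\ge3$. Now $I$ has two distinct elements different from $1$. Replacing them by $\{1,2\}$ keeps $I$ mixed and increases the number of $1$'s. We eventually reach $\{1,\dots,1,j\}$ with $j\neq1$, and then replace $\{1,j\}$ by $\{1,2\}$.
\end{proof}

\begin{thm}\label{two}
For $d\ge2$, the space $\Rat(X,d)$ has exactly two components $N_d$ and $R_d$. The first parametrizes $d$-fold covers of the lines in $F$. The general member of $R_d$ is free and birational onto its image, and the general fiber of $R'_d\to X$ is irreducible.
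\end{thm}
\begin{proof}
The $d$-fold covers of lines in $F$ form an irreducible family of dimension $2+(2d-2)$, hence a component $N_d$. The fiber $(N_d)'_x$ is the union of the $P_I$ with $I$ pure.

A mixed star, with its marked point forgotten, lies on a unique component $R_d$. This component is generically free and differs from $N_d$. Let $M\neq N_d$ be any component. By (F1), $M'_x$ contains no pure star. By Propositions \ref{break} and \ref{exchange}, $M'_x$ is therefore the single component $P_I$ with $I$ mixed. So $M=R_d$, and $M'_x$ is irreducible.

Finally, for $1<e<d$ the $e$-fold covers of rational curves of degree $d/e$ depend on at most $2d/e+2e-2<2d$ parameters. So the general member of $R_d$ is birational onto its image.
\end{proof}

\section{Geometric Manin's Conjecture}
\subsection{Accumulating components}
We use the definitions of \cite[\S6.1]{Oka}. Let $Y$ be a projective variety and let $f\colon Y\to X$ be generically finite onto its image. The following notions are computed on a resolution of $Y$, so suppose that $Y$ is smooth. Put
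\[a(Y)=\inf\{t\in\mathbb{R}\mid K_Y-tf^*K_X\text{ is pseudo-effective}\}.\]
The morphism $f$ is an \emph{$a$-cover} if it is dominant of degree at least two and $a(Y)=1$. It is \emph{breaking} in each of the following cases:
\begin{enumerate}[(i)]
\item $a(Y)>1$;
\item $f$ is an $a$-cover and $\kappa(Y,K_Y-f^*K_X)>0$;
\item $f$ is an $a$-cover and $f_*$ is not injective on the cone of nef curve classes orthogonal to $K_Y-f^*K_X$.
\end{enumerate}
A birational morphism onto $X$ has $a(Y)=1$, since $X$ is a terminal Fano variety, so it is not breaking.

A component $M$ of $\Rat(X,d)$ is \emph{accumulating} if some breaking morphism $f$ induces a dominant map $N\dashrightarrow M$ from a component $N$ of the space of rational curves on $Y$. Otherwise $M$ is a \emph{Manin component}.

\subsection{Proof of the main theorem}
\begin{prop}\label{accumulating}
The component $N_d$ is accumulating.
\end{prop}
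\begin{proof}
Let $\tilde F\to F$ be a resolution, let $p\colon U\to\tilde F$ be the universal line, and let $\varphi$ be the class of a fiber of $p$. The evaluation map $s\colon U\to X$ has degree $n\ge3$. The $d$-fold covers of fibers of $p$ form a component of the space of rational curves on $U$, and it dominates $N_d$. So it suffices to show that $s$ is breaking.

The divisor $D=K_U-s^*K_X$ is effective because $X$ is terminal, and $D\cdot\varphi=0$. Hence $a(U)=1$, and $D=p^*D_0$ for an effective divisor $D_0$ on $\tilde F$. If $D_0$ is big, then (ii) holds.

Otherwise there is a nonzero nef class $\nu$ on the surface $\tilde F$ with $\nu\cdot D_0=0$. For an ample divisor $A$ on $U$, the curve class $\beta=A\cdot p^*\nu$ is nef and orthogonal to $D$. It is not a multiple of $\varphi$, since $p_*\beta=(A\cdot\varphi)\nu\ne0$. As $X$ has Picard rank one, $s_*\beta=s_*(\lambda\varphi)$ for some $\lambda\ge0$. So (iii) holds.
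\end{proof}

\begin{prop}\label{nolift}
Let $f\colon Y\to X$ be a morphism from a projective variety, generically finite onto its image. If an irreducible family $N$ of rational curves on $Y$ dominates $R_d$, then $f$ is birational onto $X$.
\end{prop}
\begin{proof}
Since the curves of $R_d$ cover $X$, the morphism $f$ is dominant and the curves of $N$ dominate $Y$. After normalizing $Y$ and taking the Stein factorization, we may assume that $Y$ is normal and $f$ is finite.

The general fiber of $R'_d\to X$ is irreducible by Theorem \ref{two}. So over a small open subset of $X$, the product $R'_d\times_XY$ is irreducible. It is finite over $R'_d$, and its points are triples $(g,q,y)$ with $g(q)=f(y)$. The triples for which $g$ has a lift $h\colon\PP^1\to Y$ with $h(q)=y$ include the image of the universal curve over $N$. This image dominates $R'_d$, so it contains a dense open subset of the product. Thus for general $(g,q)$, the curve $g$ lifts through \emph{every} point of $f^{-1}(g(q))$. In other words, every component of $\PP^1\times_XY$ that dominates $\PP^1$ is a section.

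Suppose $f$ is branched along a prime divisor $B$. Then $B$ is ample, so $g$ meets it. By (F2), it does so transversally and at general points of $B$. At some point above such a point, $f$ has the form $(u,v,w)\mapsto(u^e,v,w)$ in formal coordinates, with $e\ge2$. So $\PP^1\times_XY$ has a smooth branch that is ramified over $\PP^1$, a contradiction.

By purity of the branch locus, $f$ is \'etale over $X^{\mathrm{sm}}$. Let $S\subset X^{\mathrm{sm}}$ be a general hyperplane section. It is a smooth rational surface, hence simply connected. Its preimage $f^{-1}(S)$ is an ample divisor, hence connected. Therefore $\deg f=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{two}, the components in degree $d\ge2$ are $N_d$ and $R_d$. The first is accumulating by Proposition \ref{accumulating}. The second is a Manin component by Proposition \ref{nolift}, because birational morphisms onto $X$ are not breaking. If $\alpha$ is the class of a conic, the integral classes in $\alpha+\mathrm{Nef}_1(X)$ are exactly those of degree $d\ge2$. Each of them has exactly one Manin component.
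\end{proof}

\end{document}
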